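# Exact strong-coupling laws for a finite-range repulsive impurity in a one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strongly repulsive impurity almost cuts a one-dimensional Bose gas in two, so its properties depend on the range $w$ of its potential. At infinite coupling, Gross-Pitaevskii theory predicts an energy correction of order $w^3$ and an effective mass of order $1/w$. We study the full many-body Hamiltonian for any finite boson repulsion, any finite mass ratio and any symmetric barrier shape. We prove that, to first order in $w$, the energy is fixed by the Lieb-Liniger pressure, the even- and odd-wave scattering lengths, and one shape-independent coherence factor $\Gamma$. Mean-field theory sets $\Gamma=1$, whereas we prove $\Gamma<1$. The leading range correction at infinite coupling is therefore positive and linear in $w$. The same factor gives a lower bound of order $1/w$ on the effective mass, whose finite-size version is asymptotically exact.

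## I. INTRODUCTION

Impurities in one-dimensional (1D) Bose gases can be tuned from weak to strong coupling [1]. For contact interactions they have been described by the Gross-Pitaevskii (GP) equation in the impurity frame [2,3] and by quantum Monte Carlo [4]. Yoğurt and Eiles [5] solved the GP equation for a square potential of width $w$. For a repulsive impurity at infinite coupling, they found an effective mass proportional to $1/w$ and a negative correction of order $w^3$ to the dark-soliton energy. A later study of range effects in polaron dynamics is also at the mean-field (MF) level [6].

Exact results exist for a fixed hard wall [7] and for an equal-mass contact impurity among hard-core bosons [8]. Low-energy theories give a cosine dispersion for a nearly opaque impurity [9,10]. In the closest of these, Lamacraft [10] expresses the bandwidth through a phenomenological tunneling amplitude, reduced by phase fluctuations. Expansions around the impenetrable limit are known when all particles are nearly impenetrable [11]. They include rigorous work on dilute gases, in which even- and odd-wave scattering lengths enter with exchange weights [12]. None of these results covers a mobile finite-range impurity in a bath of finite repulsion.

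In this Article, we treat that problem without a MF approximation, with error bounds uniform in the system size. We show that the $w^3$ law fails for every finite bath repulsion and impurity mass, and we derive the law that replaces it.

Section II defines the model and describes its ground state near the impurity. Section III states the results, Section IV derives them, and Section V concludes. The appendices prove the supporting estimates.

## II. THEORY

Bosons of mass $m$, with contact repulsion $0<g<\infty$ and chemical potential $\mu>0$, share a ring of length $L$ with an impurity of finite mass $m_I$. We put $\kappa=m/m_I$ and denote the reduced mass by $m_r$. The exact pressure and density of the pure gas [13] are $P$ and $n_0=\partial P/\partial\mu$.

Outside Section III we set $\hbar=2m=\mu=1$, so the unit of length is the coherence length. Throughout, $w$ is small and $L$ is large. Positive constants $C,c$ may depend on $g$, $\kappa$ and the barrier shape, but not on $w$ or $L$.

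### A. Impurity-Frame Hamiltonian

At zero total momentum, the Lee-Low-Pines transformation [14] gives

$$K=\sum_i\left[p_i^2+U(x_i)-1\right]+g\sum_{i<j}\delta(x_i-x_j)+\kappa p_B^2,\qquad p_B=\sum_ip_i. \tag{1}$$

Let $\Omega=\Omega(U)$ be its lowest eigenvalue over all particle numbers. Let $\Psi$ be a corresponding positive normalized eigenfunction, with $N$ bosons. By positivity, it is also a ground state in the laboratory frame.

### B. Two-body Potential

We take

$$U(x)=w^{-2}v(x/w), \tag{2}$$

where $v\ge0$ is even, integrable, nonzero and supported in $[-\frac12,\frac12]$. We also allow $v=\delta$, which is a contact potential with $g_{\rm IB}=1/w$.

Outside the barrier, the zero-energy solutions of $h=-(1+\kappa)\partial_x^2+U$ are $f_e=|x|-a_e$ and $f_o=x-a_o\,\mathrm{sgn}\,x$. Both scattering lengths are proportional to $w$. Define

$$s=a_o+a_e,\qquad t=a_o-a_e,\qquad f_\pm=\tfrac12(f_e\pm f_o).$$

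Then $f_-(x)=f_+(-x)$, and

$$f_+(x)=x-s/2\quad(x>w/2),\qquad f_+(x)=t/2\quad(x<-w/2). \tag{3}$$

A solution that is a positive constant on the left is convex and increasing, so $t>0$.

Infinite coupling means $a_e=0$. A square barrier of height $V_0$ has

$$a_e=\frac w2\Big(1-\frac{\coth z}{z}\Big),\qquad a_o=\frac w2\Big(1-\frac{\tanh z}{z}\Big),\qquad z=\frac w2\sqrt{2m_rV_0}.$$

Thus $a_e=0$ at $z_r=\coth z_r\simeq1.2$, where $a_o=w/(2\cosh^2z_r)\simeq0.153\,w$.

### C. Calculation of Observables

We measure the polaron energy relative to that of a mobile impenetrable point impurity, whose ground-state eigenvalue is $\Omega_\infty$:

$$\Delta E=\liminf_{L\to\infty}\,[\Omega(U)-\Omega_\infty]. \tag{4}$$

Lower and upper limits are used so that convergence as $L\to\infty$ need not be assumed.

At total momentum $p$ and fixed $N$, the last term of (1) becomes $\kappa(p-p_B)^2$. Completing the square gives the lowest eigenvalue as $p^2/2M+\mathcal E(\theta)$, where $M=Nm+m_I$ and $\theta=pL/(N+1/\kappa)$. Here $\mathcal E(\theta)$ is the lowest eigenvalue of (1) after the substitution

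$$p_i\to p_i+\theta\,b(x_i),\qquad \int b\,dx=1. \tag{5}$$

We choose the gauge in which $b=w^{-1}b_0(x/w)$ is a smooth bump inside $|x|<w/2$. Since $N/L\to n_0$ (Appendix A), the curvature at $p=0$ gives

$$\frac{n_0^2}{m_{\rm eff}}=\limsup_{L\to\infty}\mathcal E''(0). \tag{6}$$

### D. Ground-State Wavefunction near the Impurity

The exact counterpart of the GP field is the $(N-1)$-boson vector

$$\Phi(x)=\hat\psi(x)\Psi=\sqrt N\,\Psi(x,\cdot).$$

The density is $n(x)=\|\Phi(x)\|^2$. The pair density is $n_2(x,x')=\langle\Phi(x),\hat n(x')\Phi(x)\rangle$, where $\hat n=\hat\psi^\dagger\hat\psi$.

Appendix A shows that, for a suitable constant $C_0$, the operator $S=K-\Omega+C_0$ obeys

$$S\ge1+\kappa p_B^2,\qquad \hat n(x)\le C\min(1,|x|+w)\,S \tag{7}$$

in every particle-number sector. The next two lemmas are proved in Appendices B and C.

**Lemma 1.** *There are real vectors $A_\pm$, mirror images of each other with $\|A_\pm\|\le C$, such that $\Phi_0=A_+f_++A_-f_-$ satisfies*

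$$\|\Phi(x)-\Phi_0(x)\|\le C(|x|+w)^{5/4}\qquad(|x|\le\tfrac12), \tag{8}$$

$$\int_{-w}^{w}\|\Phi'-\Phi_0'\|^2dx\le Cw^{3/2},\qquad \int_{-d}^{d}\langle\Phi,S\Phi\rangle\,dx\le Cd^{3/2}\quad(w\le d\le2). \tag{9}$$

In particular,

$$\|A_\pm-\Phi(\pm x)/x\|\le C(x^{1/4}+w/x)\qquad(w\le x\le\tfrac12). \tag{10}$$

**Lemma 2.** *The length of these vectors is fixed by the pressure:*

$$(1+\kappa)\|A_\pm\|^2=P+O(w^{1/4}+L^{-1/2}). \tag{11}$$

The angle between them measures the coherence across the impurity:

$$\Gamma_L(U)=\frac{\langle A_+,A_-\rangle}{\|A_+\|^2}. \tag{12}$$

## III. RESULTS and DISCUSSION

**Theorem.** *The limit $\Gamma=\lim_{w\to0}\limsup_{L\to\infty}\Gamma_L(U)$ exists. It depends only on $\gamma=mg/\hbar^2n_0$ and $m_I/m$, and not on the shape $v$. As $w\to0$,*

$$\Delta E=P\left[(1+\Gamma)\,a_e+(1-\Gamma)\,a_o\right]+o(w), \tag{13}$$

$$\frac{\hbar^2n_0^2}{m_{\rm eff}}\le\Gamma P\,(a_o-a_e)+o(w). \tag{14}$$

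*Moreover,*

$$0\le\Gamma<1. \tag{15}$$

In GP theory $A_+=A_-$, so $\Gamma=1$, and $P=gn_0^2/2$. The linear term in (13) then vanishes at $a_e=0$, which explains why Ref. [5] found none. With the same substitutions, equality in (14) gives $m_{\rm eff}=4\hbar^2\cosh^2z_r/(gw)$ for the square barrier. This is the repulsive effective mass of Ref. [5].

The exact result at infinite coupling is instead

$$\Delta E=(1-\Gamma)\,P\,a_o+o(w),\qquad (1-\Gamma)Pa_o>0. \tag{16}$$

It differs from the GP prediction in both power and sign. It depends on the shape of the potential only through the odd-wave scattering length.

The GP prefactor of the mass is corrected as well. At weak repulsion, $P\simeq\frac12gn_0^2\,(1-2\sqrt\gamma/3\pi)$ [13]. At the value $\gamma=0.438$ used in Ref. [5], this is about $0.86$ of the MF pressure. As $w\to0$, the true mass therefore exceeds the GP mass by at least about 16%, even before the factor $1/\Gamma$ is counted.

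For a contact potential, $a_o=0$ and $a_e=-\hbar^2/(m_rg_{\rm IB})$. Hence

$$\Delta E\simeq-(1+\Gamma)\frac{\hbar^2P}{m_rg_{\rm IB}}.$$

A single contact-potential calculation thus determines the leading range correction for all barriers. Equation (14) also shows that the divergence of the mass as $g_{\rm IB}\to\infty$ holds beyond MF.

Eliminating $\Gamma$ gives a relation that holds for every mass ratio:

$$\Delta E+\frac{\hbar^2n_0^2}{m_{\rm eff}}\le P\,(a_e+a_o)+o(w). \tag{17}$$

As a check, consider the solvable case $g=\infty$, $m_I=m$, which lies just outside our assumptions. With $\hbar=1$ and $k_F=\pi n_0$, its strong-coupling energy shift at momentum $p$ is [8,10]

$$-\frac{4k_F^3}{3\pi m^2g_{\rm IB}}\cos^2\frac{p}{2n_0}.$$

This agrees with (13), and with equality in (14), for $P=k_F^3/3\pi m$ and $\Gamma=1$. Finite $g$ is therefore needed for the strict inequality in (15).

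## IV. Polaron Properties in the Strongly Coupled Regime

### A. Comparison of Two Impurities

We modify $K$ into $\tilde K$ in one of two ways:

- **(a)** Replace $U$ by a potential $\tilde U$ of the form (2) with comparable range. Put $\theta=0$ and $\lambda=1$.
- **(b)** Insert the flux (5) with $|\theta|\le1$. Put $\tilde U=U$ and $\lambda=|\theta|$.

**Lemma 3.** *The lowest $N$-boson eigenvalue $\tilde\Omega$ of $\tilde K$ satisfies*

$$\tilde\Omega-\Omega\le(1+\kappa)\|A_+\|^2\left[\tilde s-s-\Gamma_L(U)\,(\tilde t\cos\theta-t)\right]+C\lambda^2w^{7/6}. \tag{18}$$

*Proof.* We change the wavefunction only where a single boson is close to the impurity. Let $\tilde f_\pm$ be the zero-energy solutions of $\tilde h=(1+\kappa)(p_x+\theta b)^2+\tilde U$ with the same exterior slopes as $f_\pm$. In case (b) they are $e^{i\theta(1-\beta)}f_+$ and $e^{-i\theta\beta}f_-$, where $\beta(x)=\int_{-\infty}^xb$. The differences $\tilde f_\pm-f_\pm$ are $O(\lambda w)$ and have derivatives $O(\lambda)$. They are constant on each side of the barriers.

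Put $r=w^{2/3}$ and $d=w^{5/6}$. By (9), there is $x_0\in[r,2r]$ with $\langle\Phi(\pm x_0),S\Phi(\pm x_0)\rangle\le C$. Let $\zeta$ be a function of $\min_j|x_j|$ that rises linearly from 0 to 1 between $d$ and $2d$. Set

$$\bar A_\pm=\zeta\,\Phi(\pm x_0)/x_0.$$

By (7), the squared norm of $\Phi(\pm x_0)/x_0$ on the set $\zeta<1$ is at most $Cd^2/r^2$. We also have

$$\langle\zeta A,S\zeta A\rangle\le2\langle A,SA\rangle+C\big\||\nabla\zeta|A\big\|^2,$$

as follows by factoring out of $A$ the positive ground state of its particle-number sector. With (10), these bounds give

$$\|\bar A_\pm-A_\pm\|\le Cw^{1/6},\qquad\langle\bar A_\pm,S\bar A_\pm\rangle\le Cw^{-4/3}. \tag{19}$$

Let $\chi$ be a smooth cutoff equal to 1 for $|x|\le d/2$ and to 0 for $|x|\ge d$. The trial state is $\Psi+\Xi$, where

$$\Xi=N^{-1/2}\sum_i\Theta(x_i),\qquad\Theta=\chi\sum_\pm(\tilde f_\pm-f_\pm)\bar A_\pm.$$

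In the $i$th term, $\bar A_\pm$ is evaluated on the other bosons. The terms have disjoint supports, and $\|\Psi+\Xi\|^2=1+O(w)$.

Since $\Psi$ is real and $(K-\Omega)\Psi=0$, the expectation of $\tilde K-\Omega$ in $\Psi+\Xi$ is exactly $Q+R$. With inner products that include the integral over $x$,

$$Q=\langle\Phi,(\tilde h-h)\Phi\rangle+2\,\mathrm{Re}\langle\Theta,(\tilde h-h)\Phi\rangle+\langle\Theta,\tilde h\Theta\rangle,$$

$$\begin{aligned}R={}&\kappa\theta^2\iint b(x)b(x')\,n_2(x,x')\,dx\,dx'+4\kappa\theta\,\mathrm{Re}\langle\Theta,b\,p_B\Phi\rangle\\&+\langle\Theta,[2\kappa(p_x+\theta b)p_B+S-C_0-1]\Theta\rangle.\end{aligned}$$

By (7), (9) and (19), the three terms of $R$ are bounded by $C\lambda^2$ times $w^{3/2}$, $w^{5/4}$ and $w^{4/3}$, respectively.

No derivative of $\Phi$ is needed in $Q$. In case (b), its first term is $(1+\kappa)\theta^2\int b^2n$, and in the second we move $\tilde h-h$ onto $\Theta$. By (8) and (19), replacing $\Phi$ by $\Phi_0$ and $\bar A_\pm$ by $A_\pm$ then costs $O(\lambda^2w^{7/6})$. Dropping $\chi$ costs $O(\lambda^2w^2/d)$, which is of the same order.

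Now $\Theta$ has become $\tilde\Phi_0-\Phi_0$, where $\tilde\Phi_0=\sum_\pm A_\pm\tilde f_\pm$. This difference solves $\tilde h(\tilde\Phi_0-\Phi_0)=-(\tilde h-h)\Phi_0$. Hence $Q$ reduces to

$$\mathrm{Re}\langle\tilde\Phi_0,(\tilde h-h)\Phi_0\rangle=(1+\kappa)\,\mathrm{Re}\Big[\langle\tilde\Phi_0',\Phi_0\rangle-\langle\tilde\Phi_0,\Phi_0'\rangle\Big]_{x=-d}^{x=d}.$$

Inserting (3) gives (18). ∎

### B. Polaron Energy

Put $\eta=w^{1/6}+L^{-1/2}$. Applying case (a) in both directions and using (11),

$$\begin{aligned}\Omega(\tilde U)-\Omega(U)&\le P[\tilde s-s-\Gamma_L(U)(\tilde t-t)]+Cw\eta,\\ \Omega(\tilde U)-\Omega(U)&\ge P[\tilde s-s-\Gamma_L(\tilde U)(\tilde t-t)]-Cw\eta.\end{aligned} \tag{20}$$

If $\tilde t\le t/2$, these inequalities imply

$$\Gamma_L(\tilde U)\le\Gamma_L(U)+C\eta. \tag{21}$$

Write $\bar\Gamma(v,w)=\limsup_L\Gamma_L(U)$. Use (21) once to change the shape, and then repeatedly to halve the range. The errors form a geometric series, so

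$$\bar\Gamma(\tilde v,\tilde w)\le\bar\Gamma(v,w)+Cw^{1/6}\qquad\text{for all }\tilde w\le cw.$$

Thus $\limsup_{\tilde w\to0}\bar\Gamma(\tilde v,\tilde w)\le\liminf_{w\to0}\bar\Gamma(v,w)$ for any two shapes. This proves that $\Gamma$ exists and is independent of the shape.

Next let $U_j$ have shape $v$ and range $2^{-j}w$. At fixed $L$, only finitely many $N$ compete and the barrier converges to a Dirichlet condition. Hence $\Omega(U_j)\to\Omega_\infty$. Sum (20) over consecutive $j$, using (21) in the upper bound. For every $k$ this gives

$$\begin{aligned}\Omega-\Omega_\infty&\ge P\Big[s-t\sum_{j\ge0}2^{-j-1}\Gamma_L(U_j)\Big]-Cw\eta,\\ \Omega-\Omega_\infty&\le P\left[s-t\,\Gamma_L(U_k)\right]+Cw\,(\eta+kL^{-1/2}+2^{-k}).\end{aligned}$$

Take $\liminf_{L\to\infty}$ and then $k\to\infty$. The result is $\Delta E=P(s-\Gamma t)+o(w)$, which is (13).

### C. Effective Mass

In case (b), divide (18) by $\theta^2/2$ and let $\theta\to0$:

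$$\mathcal E''(0)\le(1+\kappa)\langle A_+,A_-\rangle\,t+O(w^{7/6}). \tag{22}$$

Together with (6) and (11), this proves (14).

At fixed $L$, (22) is an equality, with an error constant that may depend on $L$. To see this, note that in second-order perturbation theory our trial state overestimates $\mathcal E''(0)/2$ by $\langle\mathcal R,(K-\Omega)^{-1}\mathcal R\rangle$. The residual $\mathcal R$ is the symmetrized sum of

$$h_1\Big(\Phi-\sum_\pm\bar A_\pm f_\pm\Big)+2\kappa b\,p_B\Phi-(1+\kappa)\chi''\sum_\pm\dot f_\pm\bar A_\pm+(2\kappa p_xp_B+S-C_0-1)\dot\Theta.$$

Here $h_1$, $\dot f_\pm$ and $\dot\Theta$ are the $\theta$-derivatives of $\tilde h$, $\tilde f_\pm$ and $\Theta$ at $\theta=0$.

Test these four terms against a state $Z$ with $\langle Z,SZ\rangle\le1$. By (7)–(9) and (19), the results are of order $w^{2/3}$, $w^{3/4}$, $w^{7/12}$ and $w^{3/4}$. The gap of $K$ at fixed $N$ tends to the positive gap of the Dirichlet problem. The overestimate is therefore $O(w^{7/6})$.

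By Hopf's lemma, the Dirichlet ground state has nonzero slope on both sides of the impurity. Equation (10) then keeps $\langle A_+,A_-\rangle$ away from zero at fixed $L$. On a finite ring, once the rigid-motion term $p^2/2M$ is removed, the $1/w$ law thus holds with the prefactor given by (22).

### D. Incomplete Coherence

Recoil makes the wavefunction vanish with different powers when two bosons approach the impurity from the same side or from opposite sides. This is the wedge geometry of three particles on a line [15]. The following estimates, proved in Appendix D, show that the difference survives at any system size.

**Lemma 4.** *Let $\mathbb 1_\epsilon$ project onto configurations with a boson in $(\epsilon,2\epsilon)$, and let $\sigma=\kappa/(2+4\kappa)$. For $2w\le x\le\epsilon\le c$,*

$$\|\mathbb 1_\epsilon\Phi(x)\|\ge c\,x\,\epsilon^{3/2-\sigma},\qquad\|\mathbb 1_\epsilon\Phi(-x)\|\le C\,(x\,\epsilon^{3/2}+w^{1/4}). \tag{23}$$

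Combining (10) and (23),

$$\|A_+-A_-\|\ge c\,\epsilon^{3/2-\sigma}-C\epsilon^{3/2}-C\left(x^{1/4}+w^{1/4}/x\right).$$

Fix $\epsilon$ small, then fix $x$ small, and then take $w$ small. The right side is positive and independent of $L$. Since

$$1-\Gamma_L=\frac{\|A_+-A_-\|^2}{2\|A_+\|^2},$$

we obtain $\Gamma<1$. Finally, $\Phi\ge0$ and (10) give $\Gamma\ge0$. This completes the proof of the theorem. ∎

## V. Conclusion

We derived the first-order range dependence of the repulsive 1D Bose polaron from the many-body Hamiltonian, for arbitrary barrier shape, finite bath repulsion and finite mass ratio. The cubic energy law of GP theory requires perfect coherence across the impurity, which the exact ground state never has. It is replaced by the linear law (16).

We have not computed $\Gamma$, and our lower bound on $1-\Gamma$ is not numerically useful. Nor have we proved $\Gamma>0$ or equality in (14) when $L\to\infty$ is taken first, although Luttinger-liquid theory suggests both [10]. The proofs use $U\ge0$ and do not cover the attractive branch.

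## References

[1] J. Catani *et al.*, Phys. Rev. A **85**, 023623 (2012).

[2] A. G. Volosniev and H.-W. Hammer, Phys. Rev. A **96**, 031601(R) (2017).

[3] J. Jager, R. Barnett, M. Will, and M. Fleischhauer, Phys. Rev. Research **2**, 033142 (2020).

[4] L. Parisi and S. Giorgini, Phys. Rev. A **95**, 023619 (2017).

[5] T. A. Yoğurt and M. T. Eiles, arXiv:2508.11394.

[6] P. Wysocki, U. Cavazos Olivas, M. Tylutki, and K. Jachymski, arXiv:2606.20020.

[7] M. Gaudin, Phys. Rev. A **4**, 386 (1971); B. Reichert, G. E. Astrakharchik, A. Petković, and Z. Ristivojevic, Phys. Rev. Lett. **123**, 250602 (2019).

[8] J. B. McGuire, J. Math. Phys. **6**, 432 (1965).

[9] K. A. Matveev and A. Furusaki, Phys. Rev. Lett. **101**, 170403 (2008).

[10] A. Lamacraft, Phys. Rev. B **79**, 241105(R) (2009).

[11] A. G. Volosniev, D. V. Fedorov, A. S. Jensen, M. Valiente, and N. T. Zinner, Nat. Commun. **5**, 5300 (2014).

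[12] J. Agerskov, R. Reuvers, and J. P. Solovej, arXiv:2203.17183 and arXiv:2509.00536.

[13] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[14] T. D. Lee, F. E. Low, and D. Pines, Phys. Rev. **90**, 297 (1953).

[15] J. B. McGuire, J. Math. Phys. **5**, 622 (1964).

[16] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[17] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[18] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001), Theorem 8.17.

## Appendix A: Local Energy and Density Bounds

For an interval $J$, let $T_J$, $I_J$, $U_J$ and $N_J$ be the boson kinetic energy, boson interaction, impurity potential and particle number in $J$.

Consider $k$ bosons in a Neumann cell of length $\ell$. Distributing their kinetic energy over pairs bounds their energy below by $c(k-1)\min(\ell^{-2},g/\ell)$. Dividing $J$ into small cells gives, for every $a>0$,

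$$T_J+I_J\ge aN_J-C_a\qquad(|J|\le4). \tag{A1}$$

Let $\omega_{\rm N}(\ell)$ and $\omega_{\rm D}(\ell)$ be the ground-state grand potentials of the pure gas with Neumann and Dirichlet walls, for $\ell\ge2$. By scaling, $\omega_{\rm N}$ is nonincreasing. For a unit interval $J$ at either wall, the Neumann ground state satisfies

$$\omega_{\rm N}(\ell)\ge\langle T_J+I_J-N_J\rangle+\omega_{\rm N}(\ell-1).$$

With (A1), this gives $\langle N_J\rangle\le C$.

Take a smooth cutoff $0\le\chi\le1$ that vanishes at the walls and equals 1 outside the two end intervals. Fock-space localization [16] produces a state whose $k$-body density matrices are the original ones multiplied on both sides by $\chi^{\otimes k}$. Its interaction energy is no larger. Its remaining energy rises by at most a constant times the number of particles in the end intervals. Hence $\omega_{\rm D}\le\omega_{\rm N}+C$. Since $\omega_{\rm D}$ is subadditive and $\omega_{\rm N}$ is superadditive,

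$$-P\ell-C\le\omega_{\rm N}(\ell)\le-P\ell\le\omega_{\rm D}(\ell)\le-P\ell+C. \tag{A2}$$

As a laboratory-frame trial state, confine the impurity to a unit interval and exclude the bosons from the concentric interval of length 2. This gives $\Omega\le-PL+C$. Comparing with (A2) at neighboring values of $\mu$ yields $N/L\to n_0$.

Neumann bracketing now gives, for $|J|\le L/2$,

$$K-\Omega\ge\kappa p_B^2+T_J+I_J+U_J-N_J+P|J|-C. \tag{A3}$$

By (A1), we can choose $C_0$ so that, for every $J$ of length 4,

$$S\ge1+\kappa p_B^2+\tfrac12(T_J+I_J+U_J)+N_J. \tag{A4}$$

Because $\int U=c/w$, any function $f$ satisfies $|f|^2\le Cw\int U|f|^2$ at some point of the barrier. Therefore

$$|f(x)|^2\le C(|x|+w)\int_{-2}^2\left(|f'|^2+U|f|^2\right)\qquad(|x|\le2), \tag{A5}$$

also for vector-valued $f$. Equations (A4) and (A5), with the 1D Sobolev inequality, prove (7). In particular, $n(x)\le C$.

Finally, we use the argument of Ref. [17]. In the laboratory frame, separate the impurity and $k=1$ or 2 bosons from the rest. The remaining part of the Hamiltonian, minus $\Omega$, is at least $\omega_{\rm N}(L)-k-\Omega\ge-C$. Kato's inequality for the norm over the remaining coordinates gives, in the weak sense,

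$$h\sqrt n\le C\sqrt n,\qquad\mathcal L\sqrt{n_2}\le C\sqrt{n_2}, \tag{A6}$$

where $\mathcal L=-\partial_1^2-\partial_2^2-\kappa(\partial_1+\partial_2)^2$.

By (A5) and the maximum principle, the Dirichlet Green function of $h$ on $[-1,1]$ is at most $C(|x|+w)$. The boundary values of $\sqrt n$ contribute at most $Cf_e(x)$. Hence

$$n(x)\le C(|x|+w)^2. \tag{A7}$$

## Appendix B: Proof of Lemma 1

The Schrödinger equation reads

$$[G+B+g\hat n(x)]\Phi=(1+C_0)\Phi,\qquad G=h+S,\qquad B=2\kappa p_xp_B. \tag{B1}$$

The operators $h$ and $S$ act on different variables. They satisfy $h\ge(1+\kappa)p_x^2$ and $S\ge\kappa p_B^2$. Since $4hS\le G^2$,

$$B^2\le\frac{\kappa}{1+\kappa}\,G^2.$$

Thus $G+B\ge cG$, and $G(G+B)^{-1}$ is bounded uniformly in $w$ and $L$.

For $w\le r\le2$, let $\chi$ be a smooth even cutoff equal to 1 on $[-r,r]$ and supported in $[-2r,2r]$. Testing (B1) with $\chi^2\Phi$ and using (A7) gives $\langle\chi\Phi,G\chi\Phi\rangle\le C\int(\chi'^2+\chi^2)n\le Cr$. Hence

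$$\int_{-r}^r\left(\|\Phi'\|^2+\langle\Phi,S\Phi\rangle\right)dx\le Cr. \tag{B2}$$

For $r\le1$, write $(G+B)\chi\Phi=F_1+F_2$, where

$$F_1=(1+C_0)\chi\Phi-(1+\kappa)(\chi''\Phi+2\chi'\Phi')-2i\kappa\chi'p_B\Phi,\qquad F_2=-g\chi\hat n(x)\Phi.$$

Equations (A7) and (B2) give $\|F_1\|^2\le C/r$. Equations (7) and (B2) give $|\langle Z,F_2\rangle|\le Cr^{3/2}\|S^{1/2}Z\|$ for every $Z$. With $\Phi_j=(G+B)^{-1}F_j$, we obtain

$$\chi\Phi=\Phi_1+\Phi_2,\qquad\|G\Phi_1\|^2\le C/r,\qquad\langle\Phi_2,G\Phi_2\rangle\le Cr^3. \tag{B3}$$

Given $w\le d\le1$, choose $r=\sqrt d$. Let $\Phi^d=\sum_\pm A^d_\pm f_\pm$ solve $h\Phi^d=0$ and agree with $\Phi_1$ at $x=\pm d$. The Dirichlet Green function on $[-d,d]$ is at most $d$. On that interval, therefore,

$$\|\Phi_1(x)-\Phi^d(x)\|\le Cd^{3/2}r^{-1/2},\qquad\|\Phi_2(x)\|\le Cd^{1/2}r^{3/2},$$

where the second bound uses (A5). Both right sides equal $Cd^{5/4}$. The same Dirichlet problem and (B3) give

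$$\int_{-d}^d\|(\Phi-\Phi^d)'\|^2dx\le C(d^2/r+r^3)\le Cd^{3/2}.$$

Applying (A5) to $S^{1/2}\Phi_1$ and using $4hS\le G^2$ gives the same bound for $\int_{-d}^d\langle\Phi,S\Phi\rangle$. For $1\le d\le2$, that bound follows from (B2).

The vectors $\pm A_\pm^d$ are the exterior slopes of $\Phi^d$. Comparing two scales on $d/2\le|x|\le d$ gives $\|A_\pm^{2d}-A_\pm^d\|\le Cd^{1/4}$. Set $A_\pm=A_\pm^w$ and sum over dyadic scales to obtain (8). The construction preserves reality and parity, and (A7) gives $\|A_\pm\|\le C$. ∎

## Appendix C: Proof of Lemma 2

Apply the unitary change of variables $x\mapsto x+\alpha j(x)$ to every boson, with $j$ smooth and zero on the barrier. To first order in $\alpha$, the derivative $\partial_x$ becomes $\partial_x+\alpha(j'\partial_x+j''/2)$. The contact interaction is multiplied by $1+\alpha j'$.

Stationarity of the energy gives $\Pi[j']=0$, where

$$\Pi[\phi]=\int\phi\left[2(1+\kappa)\|\Phi'\|^2+2\kappa\langle\Phi',ip_B\Phi\rangle+\frac g2n_2(x,x)\right]dx-\frac{1+\kappa}2\int\phi''n\,dx.$$

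Hence $\Pi[\phi]=\Pi\int\phi$ for all smooth $\phi$ vanishing on the barrier, with a single constant $\Pi$. We evaluate it in two ways.

First take a normalized bump on $[w/2,w]$. By (7)–(9), the terms containing $p_B$ and $n_2$ are $O(w^{1/4})$. In the others, $\Phi$ can be replaced by $\Phi_0$ with the same error. Since $(\|\Phi_0\|^2)''=2\|A_+\|^2$ there,

$$\Pi=(1+\kappa)\|A_+\|^2+O(w^{1/4}).$$

Next take $\phi=0$ for $|x|\le1$ and $\phi=1$ for $|x|\ge2$. By (7) and (B2),

$$\Pi L=2T+I+O(1).$$

Here $T$ and $I$ are the total kinetic and interaction energies of the bosons. Both are $O(L)$ by (A4).

Dilating the boson state by $1+\alpha$ and using (A2) gives

$$\frac{T}{(1+\alpha)^2}+\frac{I}{1+\alpha}-N\ge-P(1+\alpha)L-C.$$

On the other hand, $T+I-N\le\Omega\le-PL+C$. Subtracting and choosing $\alpha=\pm L^{-1/2}$ yields $2T+I=PL+O(L^{1/2})$. This proves (11). ∎

## Appendix D: Proof of Lemma 4

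### 1. Bosons on opposite sides

By (A6), $u=\sqrt{n_2}$ is a subsolution. Its square at a point is therefore at most $C$ times its mean square over any concentric disk of radius at most 1 [18].

We estimate these means with (7) and (9). Disks of radius 1 give $u\le C$ on $[-1,1]^2$. Disks of radius $w$ give $u\le Cw^{1/4}$ where $|x_1|=w$ or $|x_2|=w$.

Consider the square $-1<x_1<-w$, $w<x_2<1$. Fix a point $\mathbf x_*$ in it whose coordinates are at most $\frac12$ in modulus, and set

$$q=Cw^{1/4}+\Lambda\left[|x_1x_2|+\frac{\kappa}{4(1+\kappa)}|\mathbf x-\mathbf x_*|^2\right].$$

Then $\mathcal Lq=\Lambda\kappa$. For a large constant $\Lambda$, we have $\mathcal Lq\ge\mathcal Lu$ inside the square and $q\ge u$ on its boundary. The maximum principle gives $u\le C(|x_1x_2|+w^{1/4})$ at $\mathbf x_*$.

Since $\|\mathbb 1_\epsilon\Phi(-x)\|^2\le\int_\epsilon^{2\epsilon}n_2(-x,x')\,dx'$, the second bound in (23) follows.

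### 2. Reduction to a few-body problem

We now work in the laboratory frame, with grand-canonical Hamiltonian $H$. Place the bosons at $y_i$ and the impurity at $y_0-w$. Normalize $\Psi$ for each impurity position.

Let $J=(0,\ell)$. By (A2) and (A3), the probability that $N_J\le1$ is at most $C/(P\ell-1)$. Also, $n\le C$. We can therefore fix $\ell$ large, $\delta$ small and $k_0$ large so that, with probability at least $\frac12$, both of the following hold:

- $2\le N_J\le k_0$;
- no boson lies within $2\delta$ of $\Sigma=[0,5\delta]\cup\{\ell\}$.

Choose a Lipschitz cutoff $0\le F\le1$ that depends only on $y_0$ and on the distance from $\Sigma$ to the nearest boson. It equals 1 when $y_0\in[3\delta,4\delta]$ and that distance exceeds $2\delta$. It vanishes when $y_0\notin[2\delta,5\delta]$ or that distance is below $\delta$.

Restrict $F$ to a single value $N_J=k$. For some $2\le k\le k_0$,

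$$\|F\Psi\|^2\ge c,\qquad\langle F\Psi,(H-\Omega)F\Psi\rangle\le C\int|\nabla F|^2\Psi^2\le C. \tag{D1}$$

Impose Dirichlet conditions that keep $N-k$ bosons outside $J$ and confine $\mathbf y=(y_0,\dots,y_k)$ to

$$\mathcal D=\{\delta<y_0<y_i<\ell\ \text{ for }i=1,\dots,k\}.$$

For $2w<\delta$, the potential $U$ vanishes on these configurations. The Hamiltonian splits as $H_{\rm in}+H_{\rm out}$, with the term $-N$ assigned to $H_{\rm out}$. The operator $H_{\rm in}$ is independent of $w$ and $L$. Its heat kernel $\mathcal G_\tau(\mathbf y,\mathbf y')$ is bounded, continuous and strictly positive on $\mathcal D\times\mathcal D$ for $\frac12\le\tau\le1$.

The vector-valued function $Y(\mathbf y)=\binom Nk^{1/2}(F\Psi)(\mathbf y,\cdot)$ is supported in a fixed compact set $\mathcal Z\subset\mathcal D$. Define

$$\Upsilon=\int_{\mathcal Z}e^{-(H_{\rm out}-\Omega)}Y(\mathbf y')\,d\mathbf y'\ge0.$$

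Jensen's inequality and (D1) give $\|e^{-(H_{\rm in}+H_{\rm out}-\Omega)}Y\|\ge c$. Since $\mathcal G_1\le C$, it follows that $\|\Upsilon\|\ge c$.

Dirichlet conditions decrease the heat kernel, and $\Psi=e^{-(H-\Omega)}\Psi$. We thus have the pointwise bound

$$\binom Nk^{1/2}\Psi(\mathbf y,\cdot)\ge\Big[\min_{\mathbf y'\in\mathcal Z}\mathcal G_1(\mathbf y,\mathbf y')\Big]\,\Upsilon. \tag{D2}$$

### 3. Bosons on the same side

Fix a point $\mathbf y_e$ with $y_0=y_1=y_2=3\delta$, and with $y_3,\dots,y_k$ distinct points of $(3\delta,\ell)$. Near it, put $x_i=y_i-y_0$ and $\rho=x_1+x_2$. On functions of $x_1$ and $x_2$, the operator $H_{\rm in}$ acts there as $\mathcal L+g\delta(x_1-x_2)$.

Direct differentiation gives

$$\mathcal L(x_1x_2\rho^{-\sigma})\le-2[\kappa-\sigma(1+2\kappa)]\rho^{-\sigma}=-\kappa\rho^{-\sigma}.$$

Now let

$$\varphi=\left(1+\tfrac g4|x_1-x_2|\right)x_1x_2\,\rho^{-\sigma}.$$

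The cusp cancels the delta interaction. For $\rho\le\min(1,\kappa/g)$,

$$H_{\rm in}\varphi\le(-\kappa+g\rho/2)\rho^{-\sigma}\le-\kappa/2.$$

Fix small constants $r_0$ and $\alpha$. For $\mathbf y_*\in\mathcal D$ within $r_0$ of $\mathbf y_e$, define

$$q=\varphi-\alpha\left(|\mathbf y-\mathbf y_*|^2+1-\tau\right).$$

This satisfies $(\partial_\tau+H_{\rm in})q\le0$ for $\mathbf y\in\mathcal D$, $|\mathbf y-\mathbf y_e|<2r_0$ and $\frac12<\tau\le1$.

On the parabolic boundary of this region, $q$ is positive only where $\varphi\ge\alpha r_0^2$. These points lie in a fixed compact subset of $\mathcal D$, on which $\mathcal G_\tau(\cdot,\mathbf y')\ge c$ for all $\mathbf y'\in\mathcal Z$. The parabolic maximum principle gives

$$\mathcal G_1(\mathbf y_*,\mathbf y')\ge c\,\varphi(\mathbf y_*).$$

Insert this into (D2) at $y_0=3\delta$. Put the first boson at distance $x$ from the impurity, and integrate the square over the other bosons. Using $N\binom{N-1}{k-1}\ge\binom Nk$, we find

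$$\|\mathbb 1_\epsilon\Phi(x)\|^2\ge c\int_\epsilon^{2\epsilon}\varphi(x-w,x'-w)^2\,dx'\ge c\,x^2\epsilon^{3-2\sigma}.$$

This is the first bound in (23). ∎
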